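\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmn}{Theorem}
\newtheorem*{corn}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\FL}{\mathfrak{L}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Mbar}{\overline{M}}
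\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cc}{\mathrm{c}_1}

\begin{document}

\title[Unramified invariants via scaled degenerations]{Unramified Gromov--Witten and Gopakumar--Vafa invariants via scaled degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov proved the formula, conjectured by Pandharipande, which expresses the Gromov--Witten invariants of a smooth projective threefold through the unramified invariants of Kim, Kresch, and Oh. We give a short proof. The sequence of wall-crossings is replaced by one degeneration of the space of stable maps, and its correction terms are cancelled with the help of the ordinary divisor and dilaton equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

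\subsection{Overview}
Kim, Kresch, and Oh \cite{KKO} compactified the space of immersed curves in a variety by letting the variety sprout Fulton--MacPherson bubbles \cite{FM}. Integrals over their compactification are the unramified Gromov--Witten (uGW) invariants. The purpose of this paper is to give a simple proof of the following theorem of Nesterov \cite{Nes}, which compares them with the usual Gromov--Witten (GW) invariants.

\begin{thmn}[Theorem \ref{main}]
For every smooth projective threefold $X$, every curve class $\beta\neq0$, and all $\gamma_1,\dots,\gamma_n\in H^*(X)$,
\[
\sum_g\langle\gamma_1\cdots\gamma_n\rangle^{GW}_{g,\beta}u^{2g-2}
=\sum_g\langle\gamma_1\cdots\gamma_n\rangle^{uGW}_{g,\beta}u^{2g-2}
\left(\frac{\sin(u/2)}{u/2}\right)^{2g-2+\beta\cdot\cc(X)}.
\]
This holds both for connected and for possibly disconnected source curves.
\end{thmn}

Suppose that $\beta\cdot\cc(X)>0$, or that $\beta$ is primitive and $\beta\cdot\cc(X)=0$. The Gopakumar--Vafa invariants are then defined from the connected GW invariants by the same triangular system of equations \cite[Section 3]{Pan2}. Pandharipande's conjecture \cite[Conjecture 5.2.1]{KKO} follows.

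\begin{corn}
In such classes, the uGW invariants of $X$ are its Gopakumar--Vafa invariants.
\end{corn}

\subsection{Scales and counterterms}
The logarithmic tangent bundle of a Fulton--MacPherson degeneration $W$ is the pullback of $TX$ twisted by a line bundle $L$. We call a section $\sigma$ of $L$ a \emph{scale}, and consider maps to $W$ which are unramified wherever $\sigma$ vanishes. They form a proper family over $\BA^1$. Its general fiber is the space of stable maps. Its central fiber consists of the space of unramified maps and of correction terms glued from unramified maps and maps to bubbles.

In dimension three, the corrections amount to the repeated insertion of one class on $\p(TX)$. We never evaluate this insertion. Instead, we add dilaton, divisor, and primary insertions on the GW side, chosen so that the class becomes zero. It follows that the two theories differ by three universal power series, and these are read off from lines in $\p^3$ and in $\p^1\times\p^2$.

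\subsection{Earlier work}
The proof in \cite{Nes} introduces a family of stability conditions and crosses each wall by torus localisation, on a master space built with Zhou's entangled tails \cite{Zhou}. It then constructs forgetful morphisms for unramified maps, proves divisor and dilaton equations for them, and evaluates a triple Hodge integral. None of these steps is needed here. That method also yields a wall-crossing formula for descendants in any dimension, which we do not discuss; see \cite{NSS} for target curves. A different route around Zhou's construction is being developed for quasimaps in \cite{Ste}.

Several of our ideas are borrowed. Scales are a higher-dimensional version of the scaled curves of Ma'u--Woodward and Nguyen--Woodward--Ziltener \cite{MW,NWZ}. Corollary \ref{central} is modelled on the divisor relation behind Woodward's adiabatic limit theorem \cite{Woo}. The weights in Lemma \ref{bounded} and the dimension count in Lemma \ref{vertex} have close counterparts in \cite{Nes}, where the GW dilaton equation is also used to obtain information on unramified invariants. Proposition \ref{degeneration} is proved by Li's gluing argument \cite{Li2}.

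No result of \cite{Nes} is used. Besides standard Gromov--Witten theory, we rely on the foundations of Fulton--MacPherson spaces \cite{FM,CGK}, of admissible maps \cite{Li1}, and of unramified maps \cite{KKO}, and on the GW invariants of a line \cite{FP,Pan1}.

\subsection{Organisation of the paper}
Section \ref{secscales} describes the stack of scaled degenerations. In Section \ref{secmaps}, we define scaled maps and prove that their moduli spaces are proper. The virtual class of the central fiber is computed in Section \ref{secvirtual}, and the Theorem is deduced in Section \ref{secthreefolds}.

\subsection{Conventions}
The ground field is $\BC$, and (co)homology has rational coefficients. The threefold $X$ is connected. We write $\p(TX)$ for the bundle of tangent lines and put $H=\cc(\CO_{\p(TX)}(1))$. Source curves may be disconnected, but no connected component may be contracted. Their genus is $1-\chi(\CO_C)$. For a non-empty tuple $\eta=(\eta_1,\dots,\eta_\ell)$ of positive integers, $\ell(\eta)=\ell$ and $|\eta|=\sum_j\eta_j$.

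\section{Scaled Fulton--MacPherson degenerations}\label{secscales}

\subsection{Targets}
A \emph{Fulton--MacPherson (FM) degeneration} $p\colon W\to X$ is a fiber of the universal family over some configuration space $X[N]$. Its components form a tree, whose top vertex, the \emph{root}, is a blow-up of $X$. Every other component is a \emph{bubble}: a blow-up of $\p^3=\BA^3\cup D$ at finitely many points of $\BA^3$. The divisor at infinity $D=\p(T_xX)$ is glued to an exceptional divisor of the parent component.

Cutting $W$ along a singular divisor separates off a \emph{bubble tree}, whose top component has a free divisor at infinity. Isomorphisms of bubble trees must respect the identification of this divisor with $\p(T_xX)$.

A \emph{target} is an FM degeneration or a bubble tree, possibly blown up at some further distinct points, away from the singular locus and the free divisor. Its \emph{boundary} $\partial W$ consists of the exceptional divisors over these points and of the free divisor, if there is one. Its \emph{interior} is the complement of the boundary and the singular locus. A bubble is an \emph{end} if it contains no exceptional divisor, and is \emph{ruled} if it contains exactly one.

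Let $\FF_m$ be the stack of FM degenerations blown up at $m$ ordered points. It is smooth and irreducible of dimension $3m$. Let $\FT\to X$ be the stack of bubble trees. It is smooth and irreducible of dimension $-1$, and is the bundle associated to $TX$ and a $GL_3$-stack independent of $X$. We use the following two features of the construction of these spaces; see \cite{FM}, \cite[Section 2]{KKO}, and \cite[Section 3]{CGK}.

\begin{itemize}
\item[(F1)] A point $[W]$ of $\FF_0$ has a smooth chart $S$ of the following form. For every component $v$ of $W$ other than the top one, there is a function $q_v$ on $S$, and these functions are part of a coordinate system centred at $[W]$. The family is obtained from $X\times S$ by successively blowing up the loci $x_v(\{q_v=0\})$, parents before children. Here $x_v$ is a section through the interior of the parent $v'$ of $v$. The same holds for $\FT$, starting from $\p(TX\oplus\CO)$.
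\item[(F2)] Targets can be cut and glued along singular divisors in families. In particular, $\FF_m\times_{X^m}\FT^m$ parametrises FM degenerations with $m$ ordered singular divisors, none of which lies below another. It is finite and unramified over $\FF_0$, and its local branches are given by the vanishing of the corresponding $q_v$.
\end{itemize}

Let $T^{\log}_W$ be the logarithmic tangent bundle of $(W,\partial W)$, relative to the base in the case of a family. On $(\p^3,D)$ it is $\CO(D)^{\oplus3}$. In the coordinates $z_1,z_2/z_1,z_3/z_1$, one sees that each of the above blow-ups twists it by the ideal of the exceptional divisor. Hence
\begin{equation}\label{tangent}
T^{\log}_W=p^*TX\otimes L,\qquad L|_P\cong\CO_P\Big(D-\sum E\Big).
\end{equation}
Here $P$ is a component, $E$ runs over its exceptional divisors, and $D$ is omitted for the root. The line bundle $L$ is determined by the canonical identification $\p(T^{\log}_W)=p^*\p(TX)$, so it does not depend on the chart and is compatible with cutting. For an FM degeneration, $dp$ is given by a map $L\to\CO_W$.

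In a chart (F1), let $r_v$ be the product of the $q_w$ along the path from the top component to $v$. Near the interior of $v$, the bundle $L$ is the ideal $(r_v)$. We denote this generator of $L$ by $\mathbf e_v$.

\subsection{Scales}
\begin{defn}
A \emph{scale} on a family of FM degenerations or of bubble trees is a section $\sigma$ of $L(-\partial W)\subseteq L$. We write $\FS$ for the stack of scaled FM degenerations and $\FQ$ for the stack of scaled bubble trees. All other targets are given the scale $\sigma=0$.
\end{defn}

\begin{lemma}\label{equations}
Over a chart \textup{(F1)}, the stacks $\FS$ and $\FQ$ are obtained by adjoining a variable $\sigma_v$ for each component $v$, subject to the equations
\begin{equation}\label{toric}
\sigma_{v'}=q_v\sigma_v .
\end{equation}
Near the interior of $v$, we have $\sigma=\sigma_v\mathbf e_v$. The variable $t$ of the top component defines a flat morphism to $\BA^1$ with reduced fibers.
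\end{lemma}

\begin{proof}
The multiplication $\BA^2\to\BA^1$ is flat with reduced fibers. Since the $q_v$ are independent coordinates, the scheme defined by \eqref{toric} is smooth over a tower of base changes of this morphism. Thus $t$ is flat with reduced fibers on this scheme. In particular, the scheme is reduced and $\{t\neq0\}$ is dense in it.

We prove the other claims one blow-up at a time. Before any blow-up, a scale is a constant $t$. Let $b\colon W'\to W$ be the blow-up of $Z=x_v(\{q_v=0\})$. We have $Rb_*L'=L\otimes I_Z$, and $\CO_Z$ is resolved by $q_v\colon\CO_S\to\CO_S$. Trivialise $x_v^*L$ by $\mathbf e_{v'}$. The derived pushforward of $L'(-\partial W')$ to $S$ is then the homotopy fiber of
\[
R\pi_*L(-\partial W)\oplus\CO_S\to\CO_S,\qquad(\sigma,\sigma_v)\mapsto\sigma(x_v)-q_v\sigma_v .
\]
Take $H^0$ after an arbitrary base change. As $\sigma(x_v)=\sigma_{v'}$ by induction, a scale on $W'$ is a scale on $W$ together with a solution of \eqref{toric}. The identities $\sigma=\sigma_w\mathbf e_w$ hold on $W'$ because they hold over $\{t\neq0\}$, where $\sigma=t$ and $\sigma_w=t/r_w$.
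\end{proof}

On the interior of a component of a fiber, $\sigma$ is therefore either zero or nowhere zero. In the second case, the component is called \emph{scaled}. By \eqref{toric}, a scaled component is either an end or the whole of $W=X$. The lemma also shows that $\FS$ and $\FQ$ are integral, of dimensions $1$ and $0$.

On $\FS$, the function $t$ is globally defined, being the image of $\sigma$ under $L\to\CO_W$. The fibers of $t\colon\FS\to\BA^1$ over $t\neq0$ consist of the single point $W=X$. The fiber $\FS_0$ over $t=0$ receives the morphisms
\[
\gl_m\colon\FF_m\times_{X^m}\FQ^m\to\FS_0,
\]
which attach $m$ scaled bubble trees and extend their scales by zero.

\begin{cor}\label{central}
There is an equality of cycles
\[
[\FS_0]=\sum_{m\geq0}\frac1{m!}\,\gl_{m*}[\FF_m\times_{X^m}\FQ^m].
\]
\end{cor}

\begin{proof}
By (F2), $\gl_m$ is finite and unramified. Its source is integral of dimension zero, and its generic point is $X$ with $m$ scaled ends attached. So the images are distinct, and $\gl_m$ has degree $m!$ onto its image. Cutting off the scaled ends of a point of $\FS_0$ shows that the images cover $\FS_0$. Finally, $\FS_0$ is reduced by Lemma \ref{equations}.
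\end{proof}

\section{Moduli spaces of scaled maps}\label{secmaps}

\subsection{Definition of scaled maps}
A map $f\colon C\to W$ from a marked nodal curve to a target, or a family of such maps, is \emph{admissible} if the following conditions hold \cite{Li1,KKO}.
\begin{itemize}
\item The divisor $f^*\partial W$ is $\sum_j\eta_jz_j$ for distinct smooth points $z_j$, the \emph{contact points}. These are ordered and count as special points of $C$.
\item Over the singular locus, $f$ is locally a map from $\{\xi\zeta=\tau\}$ to $\{xy=q\}$ with $x=\xi^\eta$ and $y=\zeta^\eta$ for some integer $\eta\geq1$.
\item The markings map to the interior.
\end{itemize}
We use markings of two kinds, \emph{ordinary} and \emph{auxiliary}. An interior point $x\in W$ is \emph{good} if $f^{-1}(x)$ consists of smooth points of $C$ at which $f$ is an immersion, and contains no auxiliary marking and at most one ordinary marking.

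Let $C_P$ be the subcurve mapping to a component $P$. We call $P$ \emph{trivial} in two cases:
\begin{itemize}
\item $P$ is an end, every connected component of $C_P$ maps isomorphically onto a line, and $C_P$ has no auxiliary marking and at most one ordinary marking;
\item $P$ is ruled, $C_P$ maps into fibers of the ruling, and $C_P$ has no markings.
\end{itemize}
In both cases, $C_P$ is allowed to be empty.

\begin{defn}\label{stable}
A \emph{stable scaled map} is a map $f\colon C\to W$ to a target with a scale, such that
\begin{itemize}
\item[(1)] $f$ is admissible, is stable in the sense of Kontsevich, and contracts no connected component;
\item[(2)] all interior points of unscaled components are good;
\item[(3)] $W$ has no trivial component.
\end{itemize}
\end{defn}

We need three moduli stacks of stable scaled maps. In each, the subscripts are the genus and the numbers of ordinary and auxiliary markings.
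\begin{itemize}
\item $\CM_{g,n,k}\to\FS\to\BA^1$ parametrises maps of class $\beta$ to scaled FM degenerations.
\item $Q_{h,n,k}(\eta)\to\FQ$ parametrises maps to scaled bubble trees, with contact orders $\eta$ at the free divisor.
\item $U_{g,n}(\eta^1,\dots,\eta^m)\to\FF_m$ parametrises maps of class $\beta$ with $\sigma=0$, with contact orders $\eta^i$ at the $i$-th boundary divisor.
\end{itemize}

The fiber of $\CM_{g,n,k}$ over $t\neq0$ is $\Mbar_{g,n+k}(X,\beta)$. For $m=0$, the stack $U_{g,n}$ is the space of stable unramified maps of \cite[Definition 3.1.1]{KKO}. To match the stability conditions, note that a component of an unramified map which covers a line in an end is \'etale over $\BA^1$, and so has degree one. We will use the following result.

\begin{thm}[{\cite[Section 4]{KKO}}]\label{kko}
The space of stable unramified maps from connected curves to a smooth projective variety, with fixed genus, class, and number of markings, is proper.
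\end{thm}

\subsection{Boundedness}
\begin{lemma}\label{bounded}
The stacks $\CM$, $Q$, and $U$ are algebraic and of finite type.
\end{lemma}

\begin{proof}
Condition (1) defines a locally closed substack of the stack of stable maps to the universal target; see \cite[Section 2]{Li1} and \cite[Section 3.3]{KKO}.

Let $\omega$ be the dualising sheaf of $C$ twisted by the contact points. The differential $df\in H^0(\omega\otimes f^*T_W^{\log})$ does not vanish over the boundary or the singular locus. Over the interior, it vanishes exactly where $C$ is singular or $f$ is not an immersion. So (2) says that $f^*\sigma$ is non-zero at the zeros of $df$, at the auxiliary markings, and at any two ordinary markings with the same image. This is an open condition.

Assume (1) and (2), and define the \emph{weight} of a component by
\[
w(P)=\deg(\omega\otimes f^*L)|_{C_P}.
\]
By \eqref{tangent}, the total weight is fixed by the discrete data. Over an unscaled component, $df$ presents $\omega\otimes f^*L$ as a quotient of $f^*p^*\Omega_X$. Hence unscaled bubbles have non-negative weight. An unscaled root has weight at least $-2d$, where $d$ is the degree of $\beta$ in a projective embedding, because $\Omega_X(2)$ is globally generated.

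Over any end, a connected component of $C_P$ with genus $h$ and contact orders $\eta$ along $D$ contributes $2h-2+\ell(\eta)+|\eta|\geq0$ to the weight. Equality forces $h=0$ and $\eta=(1)$. Thus an end is trivial if and only if it has weight zero, no auxiliary marking, and at most one ordinary marking.

If $E$ is an exceptional divisor in a bubble, then $D-E$ defines the projection from the corresponding point. Hence $\deg_Ef\leq\deg_Df$, and a ruled component is trivial if and only if equality holds and it has no markings. Similarly, $\deg_Ef\leq d$ on the root.

Condition (3) is therefore numerical, and so constructible. To see that it is open, let a trivial component specialise to a tree of bubbles. They all have weight zero, so any end among them is trivial. If there is no end, the tree is a chain of unmarked ruled components with the same degree at both extremes, and these are trivial.

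Finally, assume (3). Every end has positive weight or a marking, so the number of ends is bounded. Every ruled component has a marking or lowers the degree, so chains of ruled components have bounded length. Hence the number of components of $W$ and the degrees of $f$ on them are bounded.
\end{proof}

\subsection{Models over a discrete valuation ring}\label{secmodels}
Let $R$ be a complete discrete valuation ring with residue field $\BC$ and fraction field $K$. We pass to finite extensions of $K$ without comment.

Consider a stable scaled map $f$ over $K$ whose target is irreducible. The target is $\mathrm{Bl}_ZY$ for a finite set $Z$, where $Y=X$ or $Y=\p^3=\BA^3\cup\p(T_xX)$. In the second case, we choose affine coordinates along an $R$-basis of $T_xX$. The scale is a constant $t\in K$, which is zero if $Z\neq\emptyset$. If $Y=X$, we assume that $t\in R$.

For $Y=\p^3$, a \emph{ball} of radius $|r|>0$ is a subset $y+rR^3$ of $K^3$. For $Y=X$, it is a congruence class modulo $r\in R$ in $X(K)=X(R)$. In particular, $X(K)$ is the ball of radius $1$. Any two balls are nested or disjoint.

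A \emph{model} is a non-empty finite set $\Sigma$ of balls, such that the smallest ball containing any two distinct members of $\Sigma\cup Z$ belongs to $\Sigma$. If $Y=X$, we also require $X(K)\in\Sigma$. By (F1), extensions of the target over $R$ are the same as models: the component $v$ corresponds to the ball with centre $x_v$ and radius $|r_v|$. Since $\sigma_v=t/r_v$, the scale extends if and only if all radii are at least $|t|$. The scaled components are those of radius $|t|$.

The \emph{hull} $T(\Sigma)$ is the tree of all balls which contain a member of $\Sigma\cup Z$. Let $f_\Sigma$ be the limit of $f$ as a Kontsevich stable map to the family given by $\Sigma$. This limit is local on the target: if two families share an open subset, then the limits agree over it. Indeed, both are stabilisations of a common semistable model of the source.

We call $\Sigma$ \emph{good} if the scale extends and $f_\Sigma$ satisfies Definition \ref{stable} (1) and (2). We call it \emph{stable} if (3) holds as well.

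\begin{lemma}\label{modify}
Let $\Sigma$ be a good model.
\begin{itemize}
\item[(a)] If $B\in T(\Sigma)\setminus\Sigma$, then $\Sigma\cup\{B\}$ is good, and $B$ is a trivial ruled component.
\item[(b)] If a ball $B$ specialises to a good interior point of the central fiber, then $B$ is trivial in any good model in which it is an end.
\item[(c)] Deleting a trivial component from $\Sigma$ gives a good model.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The ball $B$ is inserted along a singular or boundary divisor, where $f$ has the local form $x=\xi^\eta$. The new component has a fiber coordinate $x/r$ for some $r\in R$. Insert into the source a copy of $\p^1$ with the coordinate $\xi/r^{1/\eta}$. It maps onto a fiber by the $\eta$-th power, and the resulting map is admissible.

(b) In local coordinates, each branch of $f_\Sigma$ through the good point is a power series $f(z)$ over $R$ with $|f'(0)|=1$. Hence $|f(z)-f(0)|=|z|$. If the branch meets $B=y+rR^3$, we may assume that $f(0)\in B$. The preimage of $B$ in the branch is then $\{|z|\leq|r|\}$, and $(f(rz)-y)/r$ reduces to a linear parametrisation of a line. The markings over $B$ are among those over the good point.

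(c) The trivial component is not the only member of $\Sigma$, since otherwise the generic fiber would be trivial too. The curve over it consists of lines, or of covers $z\mapsto z^\eta$ of fibers. After the component is contracted, stabilisation contracts these curves. So no component of the source maps into the boundary or the singular locus. Along the boundary, this gives admissibility at once. Along the singular locus, it implies admissibility because the generic target is smooth \cite[Proposition 2.2]{Li1}. If the component was an end, the branches attached to its lines had contact order one, so they become immersed, and the image point is good.
\end{proof}

\begin{prop}\label{model}
There is exactly one stable model.
\end{prop}

\begin{proof}
\textit{Step 1.} Let $C'$ be the normalisation of the union of the non-contracted components of $C$. Let $Z'$ consist of $Z$, the images of the markings, and the finitely many interior points which are not good. The induced map
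\[
f'\colon C'\to\mathrm{Bl}_{Z'}Y
\]
is admissible and is unramified over the interior. Give it the zero scale and no markings. We claim that it has a good model $\Sigma'$, possibly after enlarging $Z'$. To show this, we complete $f'$ to a map to which Theorem \ref{kko} applies.

We first make the source connected. Suppose that $Y=\p^3$, and that $f'$ meets $D$ at the points $[e_j]$ with orders $\eta_j$. Attach a root $\mathrm{Bl}_0\p^3$ along $D$, carrying the rational curve
\[
z\mapsto e(z)\prod_j(z-j)^{\eta_j},
\]
where $e(z)$ is a triple of polynomials without common zeros and $[e(j)]=[e_j]$. Suppose instead that $Y=X$. Add to the source a smooth connected curve in $X\setminus Z'$ which passes through the image of a general point of each component of $C'$, with a different tangent direction there. Attach a bubble at each of these points. In it, join the two branches by the conic $z\mapsto ze_1+z^{-1}e_2$, where $e_1$ and $e_2$ are their directions.

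Next, attach bubbles at the points of $Z'$ and at all remaining branch points. Some branches now meet an exceptional divisor, at a point $[e]$ with order $\eta$, and have not been continued. Continue each of them by the immersed curve
\[
z\mapsto ze\quad\text{if }\eta=1,\qquad z\mapsto z^\eta e+ze'\quad\text{if }\eta>1,
\]
where $e'$ is not proportional to $e$. Finally, put two general markings over each bubble.

The result is a stable unramified map to $X$ or $\p^3$ with a connected source. By Theorem \ref{kko}, it extends over $R$. Cut the extension along the singular divisors of the generic fiber, keep the piece corresponding to $Y$, and discard the added curves and markings. This proves the claim, once the points carrying the conics are added to $Z'$.

\smallskip
\textit{Step 2.} We construct a stable model for $f$. If $t=0$, then $C=C'$ and the points of $Z'\setminus Z$ are good, so the contact orders over them are all one. Blowing down their exceptional divisors shows that $\Sigma'$ is a good model for $f$.

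If $t\neq0$, add to $\Sigma'$ the finitely many balls of radius $|t|$ in its hull, taken with respect to $Z'$. By the local construction in Lemma \ref{modify} (a), the model stays good for $f'$. Then delete all balls of smaller radius, and call the result $\Sigma$. The points of $Z'$ and the deleted balls specialise to finitely many interior points of scaled components. The curve $C$ is recovered from $C'$ by gluing points and attaching contracted curves over $Z'$. So away from those finitely many points, the central fiber of $f_\Sigma$ agrees with the limit of $f'$. Hence $\Sigma$ is good.

In both cases, Lemma \ref{modify} (c) allows us to delete trivial components until the model is stable.

\smallskip
\textit{Step 3.} Let $\Sigma_1$ and $\Sigma_2$ be stable models. Suppose that an end $B$ of $\Sigma_2$ does not lie in $T(\Sigma_1)$. Let $B'$ be the smallest ball of $T(\Sigma_1)$ containing $B$. In the good model $\Sigma_1\cup\{B'\}$, the ball $B$ specialises to an interior point of the component $B'$. This component is unscaled, because its radius exceeds that of $B$. So the point is good, and Lemma \ref{modify} (b) contradicts the stability of $\Sigma_2$.

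By symmetry, $T(\Sigma_1)=T(\Sigma_2)$. The leaves and branch points of this tree belong to both models. A ball in $\Sigma_2\setminus\Sigma_1$ would therefore be a ruled component of $\Sigma_2$. It would be trivial by Lemma \ref{modify} (a) and the locality of limits. Hence $\Sigma_2\subseteq\Sigma_1$, and likewise $\Sigma_1\subseteq\Sigma_2$.
\end{proof}

\subsection{Properness}
\begin{thm}\label{proper}
The stacks $\CM$, $Q$, and $U$ are Deligne--Mumford. The first is proper over $\BA^1$, and the other two are proper.
\end{thm}

\begin{proof}
We apply the valuative criterion. Given a stable scaled map over $K$, cut it along all singular divisors of its target. Any extension over $R$ can be cut in the same way, because the relevant smoothing parameters vanish identically. Conversely, extensions of the pieces glue. Indeed, their scales vanish along the boundary, and the images of matching contact points in $\p(TX)$ agree over $K$, hence over $R$.

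The conditions of Definition \ref{stable} can be checked on the pieces. So Proposition \ref{model} gives existence and uniqueness of the extension, and properness follows by Lemma \ref{bounded}.

In particular, the automorphism groups are proper. They are also affine, since they map with finite kernel to the affine group $\mathrm{Aut}(W)$. Hence they are finite.
\end{proof}

\section{Obstruction theory and degeneration}\label{secvirtual}

\subsection{Virtual fundamental classes}
We recall the obstruction theory of \cite[Section 5.1]{KKO}, whose construction uses only admissibility. A family of admissible maps determines a logarithmic structure on its base, over which it becomes a logarithmic map. The complex
\[
(R\pi_*f^*T^{\log}_W)^\vee
\]
is a perfect obstruction theory relative to the stack $\FL$ of marked curves, targets, and such logarithmic structures.\footnote{Recording the images of the markings in the base changes it by a smooth morphism and does not affect the virtual class.}

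The logarithmic structure identifies the smoothing parameter $q_e$ of a singular divisor with the $\eta_j$-th power of the smoothing parameter $\tau_j$ of each node above it. Thus $\FL$ is given, \'etale locally over the product of the stacks of curves and targets, by the equations
\begin{equation}\label{logbase}
q_e=a_j\tau_j^{\eta_j},\qquad a_j\in\BC^*,
\end{equation}
with one new variable $a_j$ for each such node. In particular, $\FL$ is flat over the stack of targets, and its fibers have the same dimension as the stack of curves.

Taking $\FS$, $\FQ$, and $\FF_m$ as stacks of targets, we obtain virtual classes on $\CM$, $Q$, and $U$ by virtual pullback \cite{BF,Man}. On a fiber of $\CM$ over $t\neq0$, this is the usual virtual class of stable maps. On $U_{g,n}$, it is the class of \cite{KKO}, so that
\[
\langle\gamma_1\cdots\gamma_n\rangle^{uGW}_{g,\beta}=\int_{[U_{g,n}]^{\vir}}\prod_i\ev_i^*\gamma_i,
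\]
where $\ev_i$ evaluates $p\circ f$ at the $i$-th marking. By \cite{LM}, Kim's logarithmic spaces \cite{Kim}, which are used in \cite{Nes}, give the same invariants.

Since $\dim\FQ=0$, the Riemann--Roch formula and \eqref{tangent} give
\begin{equation}\label{vdim}
\begin{split}
\mathrm{vdim}\,Q_{h,n,k}(\eta)&=(3h-3+n+k+\ell(\eta))+(3|\eta|+3-3h)\\
&=3|\eta|+\ell(\eta)+n+k.
\end{split}
\end{equation}

\subsection{The central fiber}
Let $I_\eta$ be the $\ell(\eta)$-fold fiber product of $\p(TX)$ over $X$. It is smooth of dimension $2\ell(\eta)+3$. The contact points define evaluation morphisms
\[
\rev\colon Q_{h,n,k}(\eta)\to I_\eta,\qquad\rev_i\colon U_{g,n}(\eta^1,\dots,\eta^m)\to I_{\eta^i}.
\]
We write $\Delta$ for the diagonal of $\prod_iI_{\eta^i}$, and $\gl$ for the morphism which glues maps with matching evaluations.

\begin{prop}\label{degeneration}
The restriction of $[\CM_{g,n,k}]^{\vir}$ to $t=0$ is
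\[
\sum\frac1{m!}\prod_{i=1}^m\frac{\prod_j\eta^i_j}{\ell(\eta^i)!}\cdot
\gl_*\Delta^!\Big([U_{g_0,n_0}(\eta^1,\dots,\eta^m)]^{\vir}\times\prod_{i=1}^m[Q_{h_i,n_i,k_i}(\eta^i)]^{\vir}\Big).
\]
The sum is over $m\geq0$, tuples $\eta^i$, distributions of the markings, and genera satisfying $g=g_0+\sum_i(h_i+\ell(\eta^i)-1)$.
\end{prop}

\begin{proof}
Virtual pullback commutes with Gysin maps and with finite pushforward \cite[Section 4]{Man}. By Corollary \ref{central} and the flatness of $\FL$, it suffices to compute the virtual class of the base change of $\CM$ along $\gl_m$.

After this base change, the $m$ chosen parameters $q_e$ are zero. At the nodes above them, \eqref{logbase} becomes $\tau_j^{\eta_j}=0$. The fundamental cycle of the base is therefore $\prod_j\eta_j$ times that of the locus where these $\tau_j$ vanish. Ordering the nodes over each chosen divisor defines an \'etale cover $\FP$ of this locus, of degree $\prod_i\ell(\eta^i)!$. This accounts for the numerical factor.

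Over $\FP$, both the curve and the target split into $m+1$ pieces. The stack $\FP$ is a torus torsor, with coordinates $a_j$, over the fiber product over $X^m$ of the stacks $\FL$ of the pieces. Since Definition \ref{stable} is checked on components, the pullback of $\CM$ to $\FP$ is the disjoint union, over the discrete data, of the spaces
\[
N=U\times_{\prod I_{\eta^i}}\prod_iQ_i .
\]

It remains to identify the virtual class of $N$ relative to $\FP$. Let $N'$ be the pullback of $U\times_{X^m}\prod_iQ_i$ to $\FP$. At the two contact points which form the $j$-th node, write the maps as $x=\alpha_j(\xi)\xi^{\eta_j}$ and $y=\alpha'_j(\zeta)\zeta^{\eta_j}$. Then $N\subseteq N'$ is defined by three equations for each $j$. Two of them say that the contact points have the same image in $\p(T_xX)$. The third is
\begin{equation}\label{leading}
\alpha_j(0)\alpha'_j(0)=a_j .
\end{equation}
These equations are pulled back from a regular embedding, namely the matching locus in the bundle over $\FP$ of possible images and leading coefficients. Its normal bundle is $\bigoplus_jT^{\log}_W|_{f(z_j)}$. The derivative of the equations is the second arrow of the normalisation triangle
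\[
R\pi_*f^*T^{\log}_W\to\bigoplus_{i=0}^mR\pi_*f_i^*T^{\log}_{W_i}\to\bigoplus_jT^{\log}_W|_{f(z_j)} .
\]
So the obstruction theories of $N$ and $N'$ are compatible, and $[N]^{\vir}$ is the Gysin pullback of $[N']^{\vir}$ by the functoriality of virtual pullbacks \cite[Section 4]{Man}. The equations \eqref{leading} define a section of the torus torsor, and so undo the pullback to $\FP$. The other equations, together with the fiber product over $X^m$, give $\Delta^!$.
\end{proof}

\section{Threefolds}\label{secthreefolds}

\subsection{The vertex class}
Let $\gamma$ and $\delta$ be formal linear combinations of classes in $H^*(X)$, with anticommuting coefficients for odd classes. Let $s$ be a formal variable, and let $\psi$ denote the cotangent class of the source at a marking. We insert $\gamma$ at each ordinary marking and $\delta+s\psi$ at each auxiliary marking. The contribution of a bubble tree is then the class
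\[
\kappa_\eta=\sum_{h,n,k}\frac{u^{2h-2+2\ell(\eta)}}{n!\,k!}\,
\rev_*\Big(\prod_{i=1}^n\ev_i^*\gamma\prod_{j=n+1}^{n+k}(\ev_j^*\delta+s\psi_j)\cap[Q_{h,n,k}(\eta)]^{\vir}\Big)
\]
on $I_\eta$.

\begin{lemma}\label{vertex}
If $\eta\neq(1)$, then every connected component of $Q_{h,n,k}(\eta)$ contributes zero to $\kappa_\eta$. Moreover,
\[
\kappa:=\kappa_{(1)}=aH+b\,\cc(X)+c\gamma+d\delta
\]
for series $a,b,c,d\in\BQ[\![u^2,s]\!]$ independent of $X$. At $u=s=0$, they satisfy
\[
a=b=c=0,\qquad\partial a/\partial s=d=1.
\]
\end{lemma}

\begin{proof}
On $Q$, every $\ev_i$ is the composition $Q\to I_\eta\to X$, so $\gamma$ and $\delta$ can be taken out of the pushforward. Consider a term with $r$ such factors. All the other markings carry one $\psi$-class each. By \eqref{vdim}, we are pushing forward a cycle of dimension $3|\eta|+\ell(\eta)+r$. Its codimension in $I_\eta$ is
\[
3+\ell(\eta)-3|\eta|-r\leq3-2|\eta|-r.
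\]
The term therefore vanishes unless $\eta=(1)$ and $r\leq1$. In that case, the codimension in $\p(TX)$ is $1-r$.

The space $Q_{h,n,k}((1))$, with its obstruction theory and $\psi$-classes, is the bundle associated to $TX$ and the corresponding $GL_3$-space for the vector space $\BC^3$. Hence the pushforward comes from a class in $H^*_{GL_3}(\p^2)$ which does not depend on $X$. For $r=1$, this class is a number. For $r=0$, it is a combination of $H$ and $\cc(X)$.

In genus zero and degree one, an end contains a single line. So $Q_{0,0,0}((1))$ and $Q_{0,1,0}((1))$ are empty by Definition \ref{stable} (3). The space $Q_{0,0,1}((1))$ parametrises pointed lines in one scaled bubble, up to translation. It is therefore $\p(TX)$, which has the expected dimension. The scale identifies the tangent line at the marking with $\CO(-1)$, so $\psi=H$. This space contributes $\delta+sH$, which gives the stated initial terms.
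\end{proof}

\subsection{Cancelling the vertex class}
Define the potentials
\[
F^{GW}(u;\alpha)=\sum_{g,n}\frac{u^{2g-2}}{n!}\langle\alpha^n\rangle^{GW}_{g,\beta},\qquad
F^{uGW}(u;\gamma)=\sum_{g,n}\frac{u^{2g-2}}{n!}\langle\gamma^n\rangle^{uGW}_{g,\beta},
\]
where the exponent $n$ means $n$ insertions, and $\alpha$ may involve $\psi$. They are Laurent series in $u$, since the number of connected components is bounded in terms of $\beta$.

\begin{prop}\label{universal}
There are series $\sA,\sB,\sC\in1+u^2\BQ[\![u^2]\!]$, independent of $X$ and $\beta$, such that
\[
F^{uGW}(u;\gamma)=\sB^{\beta\cdot\cc(X)}F^{GW}(\sA u;\sC\gamma).
\]
The same series work for connected and for possibly disconnected invariants.
\end{prop}

\begin{proof}
By Theorem \ref{proper}, our insertions have the same integral over the fibers of $\CM_{g,n,k}$ at $t=1$ and at $t=0$. Multiply this equality by $u^{2g-2}/(n!\,k!)$ and sum. Proposition \ref{degeneration} and Lemma \ref{vertex} give
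\begin{equation}\label{master}
F^{GW}(u;\gamma+\delta+s\psi)=\sum_{g,n,m}\frac{u^{2g-2}}{n!\,m!}
\int_{[U_{g,n}((1),\dots,(1))]^{\vir}}\prod_{i=1}^n\ev_i^*\gamma\prod_{j=1}^m\rev_j^*\kappa .
\end{equation}
For connected invariants, restrict to the open and closed part of $\CM$ where the source is connected. The terms with some $\eta^i\neq(1)$ still vanish, since Lemma \ref{vertex} applies to each connected component of $Q$. A curve of degree one in a bubble tree is connected and is attached at one node, so it does not affect connectedness. Thus \eqref{master} holds in this case too.

The terms of \eqref{master} with $m=0$ sum to $F^{uGW}(u;\gamma)$. We choose $s$ and $\delta$ to kill the others. By Lemma \ref{vertex}, there is a unique $s\in u^2\BQ[\![u^2]\!]$ with $a(u,s)=0$. For this $s$, the series $d$ is invertible, and we put
\[
\delta=-(b\,\cc(X)+c\gamma)/d .
\]
Then $\kappa=0$, and so
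\[
F^{uGW}(u;\gamma)=F^{GW}\big(u;(1-c/d)\gamma-(b/d)\cc(X)+s\psi\big).
\]
For a primary insertion $\alpha$, the dilaton and divisor equations of Gromov--Witten theory read
\begin{align*}
F^{GW}(u;\alpha+s\psi)&=F^{GW}\Big(\frac u{1-s};\frac\alpha{1-s}\Big),\\
F^{GW}(u;\alpha+\lambda\,\cc(X))&=e^{\lambda\,\beta\cdot\cc(X)}F^{GW}(u;\alpha).
\end{align*}
There are no exceptional terms, as no connected component is contracted. The proposition follows with $\sA=1/(1-s)$, $\sB=\exp(-\sA b/d)$, and $\sC=\sA(1-c/d)$.
\end{proof}

\subsection{Lines}
Put $\CS(u)=\sin(u/2)/(u/2)$. To find $\sA$, $\sB$, and $\sC$, we use three examples.
\[
\begin{array}{c|c|c|c}
X&\beta&\beta\cdot\cc(X)&\text{insertions}\\ \hline
\p^1\times\p^2&[\p^1\times\mathrm{pt}]&2&[\mathrm{pt}]\\
\p^1\times\p^2&[\p^1\times\mathrm{pt}]&2&[\mathrm{pt}],\ [\mathrm{pt}\times\p^2]\\
\p^3&[\text{line}]&4&[\mathrm{pt}],\ [\mathrm{pt}]
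\end{array}
\]

\begin{lemma}\label{lines}
In each example, the generating series of the uGW invariants is $u^{-2}$, and that of the GW invariants is $u^{-2}\CS(u)^{\beta\cdot\cc(X)-2}$.
\end{lemma}

\begin{proof}
The class $\beta$ is not a sum of two non-zero effective classes, so all sources are connected. Represent the insertions by disjoint subvarieties. Exactly one curve of class $\beta$ meets them. It is a smooth rational curve with unobstructed deformations, and the incidence conditions are transverse. By \cite[Theorem 3]{Pan1}, a smooth curve of genus $g$ with these two properties contributes $u^{2g-2}\CS(u)^{2g-2+\beta\cdot\cc(X)}$ to the GW series in its own class. This gives the second claim.

Consider an unramified map satisfying the incidence conditions. On the root, it is an isomorphism onto the proper transform of this smooth curve. So its degree on every bubble is at most one, and an end must carry two markings. This is impossible, because the markings have distinct images in $X$. Hence $W=X$, and the only such map is the embedding of the curve, which counts once.
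\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth projective threefold, and let $\beta\neq0$ be a curve class. For connected as well as for possibly disconnected invariants,
\[
\sum_g\langle\gamma_1\cdots\gamma_n\rangle^{GW}_{g,\beta}u^{2g-2}
=\sum_g\langle\gamma_1\cdots\gamma_n\rangle^{uGW}_{g,\beta}u^{2g-2}\,\CS(u)^{2g-2+\beta\cdot\cc(X)}.
\]
\end{thm}

\begin{proof}
Applied to the three examples of Lemma \ref{lines}, Proposition \ref{universal} gives
\[
\sA^2=\sB^2\sC,\qquad\sA^2=\sB^2\sC^2,\qquad\sA^2=\sB^4\sC^2\CS(\sA u)^2 .
\]
All the series have constant term one. Hence $\sC=1$ and $\sA=\sB=\CS(\sA u)^{-1}$. In the variable $v=\sA u$, we have $u=v\CS(v)$ and $\sB=\CS(v)^{-1}$. Proposition \ref{universal} becomes
\[
F^{GW}(v;\gamma)=\CS(v)^{\beta\cdot\cc(X)}F^{uGW}(v\CS(v);\gamma).
\]
Put $\gamma=\sum_ix_i\gamma_i$ and compare the coefficients of $x_1\cdots x_n$.
\end{proof}

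\end{document}
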